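# The Plateau problem for arbitrary closed spacelike curves in Minkowski 3-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed spacelike curve in Minkowski 3-space, smooth or polygonal, knotted or not, bounds a generalized maximal disk with finitely many shrinking (cone-like) singularities. We assume neither genericity nor the existence of a spanning spacelike surface. Interior shrinking singularities cannot always be avoided, and we give a topological criterion under which they can: it suffices that the curve be in general position and that the complex of its non-crossing timelike chords be non-contractible. For a nearly flat knot, the criterion can be checked on the Gauss diagram.

## Introduction

A surface in Minkowski space $\mathbb L^3=(\mathbb R^3,dX_1^2+dX_2^2-dX_3^2)$ is *maximal* when it is spacelike and has zero mean curvature. The global theory of these surfaces requires singularities. Estudillo and Romero [ER] introduced *generalized maximal surfaces*, which are conformal harmonic maps whose metric may degenerate, and Umehara and Yamada [UY] studied the unbranched ones, called *maxfaces*. A closed singular curve may be mapped to a single point, as at the conelike points of Kobayashi [Ko]. Such a point is called a *shrinking singularity* [KY, AF].

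The Plateau problem is well understood for curves which already bound a spacelike surface. Bartnik and Simon [BS] solved the Dirichlet problem for graphs, Quien [Q] treated immersed hypersurfaces, and Bartnik [B] rough boundaries in general spacetimes. Ye and Ma [YM] constructed a spanning graph for a class of convex curves. Klyachin and Miklyukov [KM] obtained graphs with finitely many singular points. Dey, Kumar and Singh [DKS] gave conditions, on the Fourier coefficients of an analytic curve, for it to be joined to one shrinking singularity.

Many spacelike curves, however, bound no spacelike surface. Desideri [De] posed the Plateau problem for them in the class of singular surfaces. Using Garnier's isomonodromic method, she stated that every generic spacelike polygon bounds a maxface of disk type. With the homeomorphic boundary parametrization required there, this statement already fails for some quadrilaterals (Proposition 5.2). Our first result gives a class of singular disks in which the problem can always be solved.

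**Theorem 1.** *Every closed spacelike curve in $\mathbb L^3$ bounds a generalized maximal disk with finitely many shrinking singularities.*

The curves may be smooth, polygonal or piecewise smooth; precise definitions are in Section 1. The shrinking singularities are interior points at which the surface is pinned, as in [KM]. We next ask when they can be dispensed with.

Draw each pair of timelike separated points of the curve $\gamma$ as a chord of the parameter circle. Let $\mathcal K(\gamma)$ be the simplicial complex whose simplices are the finite sets of such chords, no two of which cross. We say that $\gamma$ is *in general position* if it carries no system of non-crossing lightlike chords in equilibrium (Definition 1.3). This condition is open and dense, both among smooth curves and among polygons.

**Theorem 2.** *Let $\gamma$ be a closed spacelike curve in general position. If $\mathcal K(\gamma)$ is not contractible, then $\gamma$ bounds a generalized maximal disk with no interior shrinking singularity.*

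The empty complex, which corresponds to acausal curves, counts as non-contractible.

The criterion is finite for nearly flat curves. Let $Y$ be a closed piecewise smooth plane curve whose only self-intersections are finitely many transverse double points, away from its corners. The double points define the chords of the Gauss diagram of $Y$. The sets of pairwise non-crossing chords form its *independence complex*, an object which also occurs in Khovanov homology [PS].

**Corollary 3.** *Suppose that the independence complex of $Y$ is not contractible. Let $h$ be any height function, smooth on the smooth arcs of $Y$, for which $(Y,h)$ is embedded. Then, for all small $\alpha>0$, the curve $(Y,\alpha h)$ bounds a generalized maximal disk with no interior shrinking singularity.*

This applies to the standard diagrams of the $(2,2n+1)$ torus knots and of the figure-eight knot, and to the pentagram. In all three statements, branch points and singular curves are allowed, and the boundary parametrization is only weakly monotone. We do not claim that the condition of Theorem 2 is necessary.

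Our method starts from the functional of Douglas [Do]. In $\mathbb L^3$ it is an integral of the squared Lorentzian lengths of chords against a positive measure, so a single timelike chord makes it unbounded from below. For Theorem 1 we span the curve by a graph with lightlike edges, arranged so that every harmful degeneration would violate planarity. We then minimize over conformal structures while maximizing over the positions of the vertices. For Theorem 2 we show that $\mathcal K(\gamma)$ obstructs the deformation of all conformal structures into a very negative sublevel set.

Minimax methods for the Euclidean Douglas functional go back to Morse and Tompkins and to Shiffman; see [S]. The degeneration of our measures to laminations follows Bonahon's picture of the Thurston boundary [Bo], and our use of wide families of curves is in the spirit of Kahn [Ka]. Lightlike segments joining shrinking singularities were studied by Akamine and Fujino [AF].

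After the definitions of Section 1 and the conformal tools of Section 2, we prove Theorem 1 in Section 3 and Theorem 2 in Section 4. Section 5 treats general position and the examples.

## 1. Spacelike curves and maximal disks

We write $\langle\,,\rangle$ for the Lorentzian product, $|\cdot|$ for the Euclidean norm, and $\sigma(p,p')=\langle p-p',p-p'\rangle$. The open unit disk is $\mathbb D$ and its boundary is $\mathbb T$. Positive constants $c,C$ may change from line to line.

**Definition 1.1.** A *closed spacelike curve* is a continuous injective map $\gamma:\mathbb T\to\mathbb L^3$ which is smooth, with non-zero spacelike derivative, on each of the closed arcs cut out by a finite set of *corners*. At each corner, the two tangent lines must span a spacelike plane. The set of corners may be empty.

Such a map is bi-Lipschitz. Put $d(s,t)=\sigma(\gamma(s),\gamma(t))$. There is $\kappa>0$ such that
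$$d(s,t)\ge\kappa\,|\gamma(s)-\gamma(t)|^2\qquad\text{for $|s-t|$ small.}\tag{1}$$

**Definition 1.2.** A *generalized maximal disk with $k$ shrinking singularities* bounded by $\gamma$ is a continuous map $X:\overline{\mathbb D}\to\mathbb L^3$ such that

- $X$ is constant on each of $k$ disjoint closed round disks $B_1,\dots,B_k\subset\mathbb D$;
- $X$ is harmonic and $\langle X_z,X_z\rangle=0$ on $\Omega=\mathbb D\setminus\bigcup B_a$;
- $X|_{\mathbb T}=\gamma\circ\phi$, with $\phi$ continuous, non-decreasing and of degree one.

The induced metric does not vanish identically on $\Omega$. Otherwise the Gauss map would be a constant of modulus one, and the image would lie in a lightlike line. Hence $X|_\Omega$ is a generalized maximal surface in the sense of [ER], and it is a maximal immersion off a proper analytic subset. It extends analytically across each $\partial B_a$ by point reflection. We do not require it to be embedded near $\partial B_a$.

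A *chord* is an unordered pair $\{s,t\}$ of distinct points of $\mathbb T$. It is *timelike* if $d(s,t)<0$ and *lightlike* if $d(s,t)=0$. Two chords *cross* if their four endpoints are distinct and alternate along $\mathbb T$. The complex $\mathcal K(\gamma)$ has one vertex for each timelike chord and carries the usual CW topology.

**Definition 1.3.** A *lightlike web* is a non-empty finite set of pairwise non-crossing lightlike chords, with weights $m_{st}>0$, such that
$$\sum_t m_{st}\,\langle\gamma'(s),\gamma(s)-\gamma(t)\rangle=0$$
at every endpoint $s$ which is not a corner. The curve is *in general position* if it has no lightlike web.

## 2. Conformal structures

### 2.1. The Douglas functional

Let $\Sigma$ be $\overline{\mathbb D}$ minus $k\ge0$ open round disks with disjoint closures in $\mathbb D$. Let $\mathcal A$ be the set of bounded measurable fields, on $\Sigma$, of positive symmetric $2\times2$ matrices of determinant one. It is a Banach manifold, complete for the distance
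$$\operatorname{dist}(A,A')=\inf\{\tau:\ e^{-\tau}A\le A'\le e^{\tau}A\}.$$

For a Lipschitz function $u$ on $\partial\Sigma$, put
$$\mathcal D_A(u)=\min\Big\{\int_\Sigma A\nabla v\cdot\nabla v:\ v\in H^1,\ v|_{\partial\Sigma}=u\Big\}.$$
This quadratic form depends smoothly on $A$, by the Lax–Milgram theorem. For $\beta:\partial\Sigma\to\mathbb L^3$ we put
$$E_A(\beta)=\mathcal D_A(\beta_1)+\mathcal D_A(\beta_2)-\mathcal D_A(\beta_3),\qquad \mathcal D_A(\beta)=\sum_i\mathcal D_A(\beta_i).$$

The measurable Riemann mapping theorem and Koebe's theorem identify $(\Sigma,A)$ conformally, and homeomorphically up to the boundary, with the unit disk minus $k$ round disks. In this *circle model* the minimizers are ordinary harmonic functions.

We use Douglas's formula [Do, Db], valid for continuous boundary values of finite energy:
$$\mathcal D_A(u)=\int\big(u(s)-u(t)\big)^2\,dK_A.\tag{2}$$
Here $K_A$ is a positive measure on the unordered pairs of distinct points of $\partial\Sigma$. In the circle model, its density is the mixed normal derivative of the Green function. Consequently
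$$E_A(\beta)=\int\sigma\big(\beta(s),\beta(t)\big)\,dK_A .$$

Let $X$ be the harmonic extension of $\beta$ in the circle model, and let $\lambda_1,\lambda_2$ be the eigenvalues of $g=X^*\langle\,,\rangle$. The $L^1$ norm of the Hopf differential is
$$Q_A(\beta)=4\int|\langle X_z,X_z\rangle|\,dx\,dy=\int|\lambda_1-\lambda_2|\,dx\,dy .$$

For a bounded field $S$ of traceless symmetric matrices, with supremum operator norm $\|S\|$, let $\partial_S$ be the derivative along the path $A^{1/2}e^{\tau S}A^{1/2}$ at $\tau=0$. Since $X$ is harmonic, $\partial_SE$ is the integral of $\operatorname{tr}(Sg)$, with $g$ written in the orthonormal frame given by $A^{1/2}$. Therefore
$$\sup_{\|S\|\le1}|\partial_SE_A(\beta)|=Q_A(\beta),\qquad|\partial_S\mathcal D_A(\beta)|\le\|S\|\,\mathcal D_A(\beta).\tag{3}$$

Let $\chi_a$ denote the characteristic function of the $a$-th inner circle of $\partial\Sigma$.

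**Lemma 2.1.** *Let $A_j\in\mathcal A$. Let $\beta_j$ be equal to $\gamma\circ f_j$ on $\mathbb T$, with $f_j$ an orientation-preserving Lipschitz homeomorphism, and to uniformly bounded constants on the inner circles. Suppose that $\mathcal D_{A_j}(\beta_j)$ and all the $\mathcal D_{A_j}(\chi_a)$ are bounded, and that $Q_{A_j}(\beta_j)\to0$. Then $\gamma$ bounds a generalized maximal disk with at most $k$ shrinking singularities.*

*Proof.* Pass to circle models, normalized so that three fixed points of $\mathbb T$ are sent to three fixed points of the curve. Extend the harmonic extensions $X_j$ of $\beta_j$ and $h_{a,j}$ of $\chi_a$ by constants across the holes. They are then bounded in $H^1(\mathbb D)$.

By the Courant–Lebesgue lemma, the monotone maps $X_j|_{\mathbb T}$ are equicontinuous. Along a subsequence they converge uniformly to some $\gamma\circ\phi$, the functions $X_j$ and $h_{a,j}$ converge weakly to $X$ and $h_a$, and each hole converges to a point or to a closed disk $B_a$.

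The function $h_a$, extended by zero outside $\mathbb D$, is in $H^1$. It equals $1$ on $B_a$ and $0$ on the other limit disks. If $B_a$ touched $\mathbb T$ or another limit disk, $h_a$ would have oscillation at least $1$ on almost every small circle about the point of contact, and its energy would be infinite. So the limit disks are disjoint and contained in $\mathbb D$.

Away from the limit disks and points, the convergence $X_j\to X$ is smooth. Hence $X$ is harmonic and conformal there. Being bounded, it extends across the limit points. Finally, $X$ is constant on each $B_a$. As an $H^1$ harmonic function with continuous trace, it is continuous up to the boundary. ∎

### 2.2. Widths

Let $C,C'\subset\partial\Sigma$ be disjoint, each being a boundary circle or a closed arc. Their *width* $W_A(C,C')$ is the least energy of a function equal to $0$ on $C$ and to $1$ on $C'$. We write $K_A(C,C')$ for the mass of the pairs having one point in each set.

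**Lemma 2.2.** (i) *$K_A(C,C')\le W_A(C,C')$.*

(ii) *If $n$ pairs $(C_i,C_i')$ all have width at least $n^2$, there are $n$ pairwise disjoint simple arcs, the $i$-th of which runs through the interior of $\Sigma$ from an interior point of $C_i$ to an interior point of $C_i'$.*

*Proof.* In the circle model, the minimizer $h$ is continuous and harmonic, and satisfies the Neumann condition off $C\cup C'$. Applying (2) to $h$ gives (i).

With finitely many exceptions, the gradient lines of $h$ are simple arcs from $C$ to $C'$ through the interior. The form $*dh$ defines on this family a non-atomic measure of total mass $W$.

Consider two such families, with potentials $h,h'$ and widths $W,W'$. Local conjugates of $h$ and $h'$ are measure-preserving coordinates on the families. By the area formula, the pairs of lines which meet have measure at most
$$\int|dh\wedge dh'|\le\sqrt{WW'}.$$
Common endpoints occur only for a null set of pairs. Now choose one line in each of the $n$ families, independently at random. Two given lines meet with probability at most $(WW')^{-1/2}\le n^{-2}$. So, with positive probability, no two meet. ∎

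### 2.3. Pinching

A *strip* is a smooth embedding $\psi:[0,1]^2\to\Sigma$ which meets $\partial\Sigma$ exactly along its two ends $[0,1]\times\{0,1\}$, and transversally.

Given disjoint strips $\psi_e$ and numbers $\tau_e\ge0$, define $A(\tau)\in\mathcal A$ as follows. It is the identity off the strips. On the $e$-th strip, if $\tau_e\ge1$, it is the structure for which $\tau_ex+iy$ is a conformal coordinate. For $0\le\tau_e\le1$ we interpolate continuously, ending with the identity at $\tau_e=0$.

**Lemma 2.3.** *For Lipschitz $u$, and uniformly in $\tau$,*
$$\mathcal D_{A(\tau)}(u)=\sum_e\tau_e\int_0^1\big(u(\psi_e(x,1))-u(\psi_e(x,0))\big)^2dx+O\big(\operatorname{Lip}(u)^2\big).$$
*If $\tau_e\ge1$ and the ends of $\psi_e$ lie in $C$ and $C'$, then $W_{A(\tau)}(C,C')\ge\tau_e$.*

*Proof.* For $\tau_e\ge1$, the energy of $v$ on the strip is $\iint(\tau_ev_y^2+\tau_e^{-1}v_x^2)$. The Cauchy–Schwarz inequality in $y$ gives both lower bounds. For the upper bound, take $v$ affine in $y$ on each strip and extend it as a Lipschitz function. ∎

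## 3. Lightlike frames and the proof of Theorem 1

### 3.1. Construction of a frame

**Proposition 3.1.** *There exist*

- *closed arcs $I_1,\dots,I_N$, $N\ge4$, with disjoint interiors, covering $\mathbb T$ in cyclic order, and points $s_i$ interior to $I_i$;*
- *a finite simple graph $G$ drawn in $\overline{\mathbb D}$, meeting $\mathbb T$ only at its vertices $s_1,\dots,s_N$, the other vertices being called inner;*
- *a point $p_a\in\mathbb L^3$ for each vertex $a$, with $p_{s_i}=\gamma(s_i)$,*

*with the following properties. Let $\widehat G$ be the union of $G$, of $\mathbb T$, and of a vertex $\infty$ joined to every $s_i$ outside the disk. Put $P_a=\{p_a\}$ for inner $a$, and $P_{s_i}=\gamma(I_i)$.*

(a) *$\widehat G$ is a subdivision of a $3$-connected graph.*

(b) *Some inner vertices are called upper, and every edge of $G$ has exactly one upper end. At an upper vertex $a$, the vectors $p_a-p_b$, for $b$ adjacent to $a$, are lightlike and linearly independent.*

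(c) *Inequality (1) holds on each $I_i\cup I_{i+1}$. If $a$ is inner, and $b\ne a$ lies on a common face with $a$ without being adjacent to it, then $\sigma>0$ on $P_a\times P_b$.*

(d) *If $a$ is adjacent to $s_i$ in $G$, then $\sigma(p_a,\gamma(s))\ge c|s-s_i|^2$ on $I_i$.*

*Proof.* We denote inner vertices by their images. Recall that two distinct points on the past light cone of a point are spacelike separated unless they lie on the same generator. Also, two or three distinct lightlike directions are linearly independent.

*Step 1: the first edges.* Choose the arcs so short that (1) holds on $J_i=I_i\cup I_{i+1}$, and choose the $s_i$ away from the corners. Let $\ell_i$ be a future lightlike vector orthogonal to $\gamma'(s_i)$. Join $s_i$ to the upper vertex $x_i=\gamma(s_i)+\rho\ell_i$.

Since $\langle\ell_i,\gamma(s)-\gamma(s_i)\rangle=O(|s-s_i|^2)$, for small $\rho>0$ we have
$$\sigma(x_i,\gamma(s))=d(s_i,s)-2\rho\langle\ell_i,\gamma(s)-\gamma(s_i)\rangle\ge c|s-s_i|^2\quad\text{on }J_{i-1}\cup J_i.\tag{4}$$
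This gives (d).

*Step 2: a path from $x_i$ to $x_{i+1}$.* By (1) and McShane's extension theorem, the arc $\gamma(J_i)$ lies on the graph $\Pi$ of a function on $\mathbb R^2$ with Lipschitz constant less than one. Distinct points of $\Pi$ are spacelike separated.

For $u$ strictly above $\Pi$, let $B(u)$ be the part of $\Pi$ in the causal past of $u$. It is a star-shaped closed topological disk. Its boundary points are lightlike separated from $u$, and the points of $\Pi\setminus B(u)$ are spacelike separated from $u$. If neither of $B(u),B(u')$ contains the other, then $u$ and $u'$ are spacelike separated.

For small $\rho$, the disks $B(x_i)$ and $B(x_{i+1})$ are disjoint. By (4), they meet $\gamma(J_i)$ only at $\gamma(s_i)$ and $\gamma(s_{i+1})$ respectively. The set $\Pi\setminus\gamma(J_i)$ is connected, and it is covered by the interiors of the disks $B(u)$ which it contains. So there is a chain
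$$u_0=x_i,\ u_1,\dots,u_n,\ u_{n+1}=x_{i+1}\qquad(n\ge1)$$
in which consecutive disks meet and $B(u_1),\dots,B(u_n)$ avoid $\gamma(J_i)$. Take $n$ minimal. Then non-consecutive disks are disjoint, and no disk of the chain contains another. We can therefore choose
$$y_j\in\partial B(u_j)\cap\partial B(u_{j+1})\qquad(0\le j\le n).$$

Add the path $x_i\,y_0\,u_1\,y_1\cdots u_n\,y_n\,x_{i+1}$ to the graph, the $u_j$ being upper. With $s_i$ and $s_{i+1}$ it bounds a face $F_i$. The preceding remarks and (4) give (c) on this face.

Move $y_0$ slightly on the past cone of $x_i$, and move $u_1$ so that it stays lightlike separated from $y_0$ and $y_1$. This preserves all strict inequalities. We can thus arrange that the last $y$-vertex of the preceding path is not on the generator through $y_0$.

Relabel the $y$-vertices of all the paths cyclically as $y_1,\dots,y_M$. Two consecutive ones, $y_j$ and $y_{j+1}$, are spacelike separated and have a common upper neighbour $v_j$.

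*Step 3: filling.* Choose horizontal unit vectors $e_j$ such that $e_j$ and $y_{j+1}-y_j$ span a spacelike plane and consecutive $e_j$ are independent. This is possible because the first condition is open, and holds when $e_j$ is orthogonal to $y_{j+1}-y_j$. Put $o=0$ and $o_j=Re_j$. For large $R$, the triangles
$$y_jy_{j+1}o_j,\qquad y_jo_{j-1}o_j,\qquad o_{j-1}o_jo$$
all span spacelike planes. Combinatorially they form a triangulation $T$ of a disk, although in $\mathbb L^3$ they may overlap and fold.

Each spacelike triangle has a unique *apex*, the point in its future which is lightlike separated from its three vertices. It lies above the circumcenter, at a height equal to the circumradius. Add $o$, the $o_j$ and the apexes to the graph. Declare the apexes upper, and join each to the three vertices of its triangle. The edges of $T$ are not added. This completes $G$.

Each edge $ab$ of $T$ gives a quadrilateral face $a\,u\,b\,u'$, where $u,u'$ are either two apexes, or an apex and some $v_j$. We may assume that $u$ is the apex of a triangle $abc$ in which $c$ is one of $o,o_1,\dots,o_M$, and $u'$ does not depend on $c$. The equality $u=u'$ would put $c$ on the light cone of $u'$. So, after a generic small perturbation of $o$ and the $o_j$, we have $u\ne u'$ for every edge.

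The points $u,u'$ lie on the same branch of a hyperbola in the timelike plane bisecting $ab$. Hence they are spacelike separated, and (c) holds on the quadrilaterals. The neighbours of each upper vertex are pairwise spacelike separated, which gives (b).

*Step 4: connectivity.* The faces of $\widehat G$ are the $F_i$, the quadrilaterals, and the triangles $\infty\,s_is_{i+1}$. Suppress the vertices of degree two, which are the intermediate $u_j$ of Step 2. The resulting plane graph is simple and its faces are bounded by cycles. Two faces which meet do so in a single vertex or a single edge. For two quadrilaterals this holds because $T$ is simplicial. For $F_i$ and a quadrilateral it holds because no interior edge of $T$ joins two $y$-vertices. The other cases are immediate. This is the standard criterion for $3$-connectivity [MT]. ∎

### 3.2. The energy of the frame

Let $\Sigma$ be obtained by removing a small disk around each inner vertex $a$. Let $C_a$ be the resulting circle and $\chi_a$ its characteristic function. Put $C_{s_i}=I_i$, and let $\chi_{s_i}:\partial\Sigma\to[0,1]$ be Lipschitz, supported in $I_i$, and equal to $1$ near $s_i$.

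Let $m$ be the number of edges of $G$. For an edge $e=ab$, put
$$\chi_e(s,t)=\chi_a(s)\chi_b(t)+\chi_a(t)\chi_b(s),\qquad L_e(A)=\int\chi_e\,dK_A=-\mathcal D_A(\chi_a,\chi_b).$$
The last term is the bilinear form of $\mathcal D_A$, so $L_e$ is continuous in $A$.

By (b) and the implicit function theorem, we can move the upper vertices, smoothly in a parameter $\xi\in\mathbb R^m$ with $|\xi|\le\delta$, so that
$$\sigma(p_a(\xi),p_b(\xi))=\xi_e\qquad\text{for every edge }e=ab.$$
Let $\beta_\xi$ be $\gamma$ on $\mathbb T$ and $p_a(\xi)$ on each inner circle $C_a$. Write $E(A,\xi)=E_A(\beta_\xi)$, and
$$\widehat{\mathcal D}(A)=\mathcal D_A(\beta_0)+\sum_{a\ \mathrm{inner}}\mathcal D_A(\chi_a).$$
Both $\mathcal D_A(\beta_\xi)$ and the Hessian of $E(A,\xi)$ in $\xi$ are bounded by $C\widehat{\mathcal D}(A)$.

**Lemma 3.2.** *If $\delta$ is small and $L_e(A)\ge(m+1)^2$ for every edge $e$, then*
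$$E(A,\xi)\ge\sum_e(\xi_e-C|\xi|^2)L_e(A)-C,\tag{5}$$
$$\widehat{\mathcal D}(A)\le C\Big(E(A,0)+\sum_eL_e(A)+C\Big).\tag{6}$$

*Proof.* Let $a,b$ be vertices of $G$ which lie on no common face of $\widehat G$. We claim that $K_A(C_a,C_b)<(m+1)^2$.

Otherwise Lemma 2.2 gives $m+1$ disjoint arcs in $\Sigma$: one for each edge of $G$, and one from $C_a$ to $C_b$. Contract each hole to a point. Outside the disk, join the endpoints lying in $I_i$ to a vertex $s_i$, and then add the cycle $s_1\cdots s_N$ and the vertex $\infty$. This is a planar drawing of $\widehat G$ with an extra edge $ab$. By (a) and Whitney's theorem [MT], all planar drawings of $\widehat G$ have the same facial cycles. So $a$ and $b$ lie on a common face, a contradiction.

The pairs in such sets $C_a\times C_b$ therefore have bounded total mass. They contribute $O(1)$ to every integral below.

For all other pairs we claim that
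$$\sigma(\beta_\xi(s),\beta_\xi(t))\ge\sum_e(\xi_e-C|\xi|^2)\chi_e(s,t).\tag{7}$$
If the pair does not correspond to an edge of $G$, the right side vanishes, and the left side is non-negative by (c) when $\delta$ is small. For an edge between inner vertices, the left side equals $\xi_e$. For an edge $e$ joining $a$ to $s_i$, property (d) gives
$$\sigma(p_a(\xi),\gamma(s))\ge\xi_e+c|s-s_i|^2-C|\xi||s-s_i|\ge\xi_e-C'|\xi|^2+\tfrac c2|s-s_i|^2 .$$
This implies (7) for small $\delta$, since $|s-s_i|$ is bounded below where $\chi_{s_i}<1$. Integrating (7) gives (5).

Examining the same cases at $\xi=0$, we find
$$\sigma(\beta_0(s),\beta_0(t))+\sum_e\chi_e(s,t)\ge c\Big(|\beta_0(s)-\beta_0(t)|^2+\sum_{a\ \mathrm{inner}}(\chi_a(s)-\chi_a(t))^2\Big).$$
Integrating gives (6). ∎

### 3.3. Proof of Theorem 1

For $\Lambda\ge2(m+1)^2$ and a constant $b>0$ to be chosen, define
$$\mathcal R=\{A\in\mathcal A:\ |L_e(A)-\Lambda|\le\Lambda/2\ \text{ for all }e\},$$
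$$\Phi(A)=\max_{|\xi|\le\delta}\Big(E(A,\xi)-\Lambda\sum_e\xi_e-b\Lambda|\xi|^2\Big).$$
The set $\mathcal R$ is closed and $\Phi$ is continuous. By (5), $\Phi\ge E(\cdot,0)\ge-C$ on $\mathcal R$.

*Choice of $b$.* If $A\in\mathcal R$ and $\Phi(A)\le\Lambda$, then (6) gives $\widehat{\mathcal D}(A)\le C\Lambda$, with $C$ independent of $b$ and $\Lambda$. We fix $b$ so large that, for all such $A$, the function maximized in the definition of $\Phi$ is strictly concave in $\xi$.

*The boundary of $\mathcal R$.* Suppose that $A\in\mathcal R$ and $|L_e(A)-\Lambda|=\Lambda/2$ for some $e$. Take $\xi$ along the $e$-th axis, of length $\tau$ and with the sign of $L_e-\Lambda$. By (5),
$$\Phi(A)\ge\tau\Lambda/2-(C+b)\tau^2\Lambda-C.$$
Fixing a small $\tau$, we obtain
$$\Phi(A)\ge c_0\Lambda-C,\tag{8}$$
with $0<c_0<1$ independent of $\Lambda$.

*A point of low energy.* Choose disjoint strips along the edges of $G$. Take their ends on $\mathbb T$ within distance $\varepsilon$ of the $s_i$, in the region where $\chi_{s_i}=1$. Let $A_0=A(\Lambda,\dots,\Lambda)$. Lemma 2.3 and its polarized form give
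$$L_e(A_0)=\Lambda+O_\varepsilon(1),\qquad E(A_0,\xi)\le\Lambda\sum_e\xi_e+C\varepsilon\Lambda+O_\varepsilon(1).$$
Choose $\varepsilon$ with $C\varepsilon<c_0/2$, and then $\Lambda$ large. Then $A_0\in\mathcal R$, and $\Phi(A_0)$ is smaller than both $\Lambda$ and the bound (8).

*Almost critical points.* Ekeland's principle [E] on $\mathcal R$ gives points $A_j$ such that $\Phi(A_j)\le\Phi(A_0)$ and
$$\Phi(A)\ge\Phi(A_j)-\tfrac1j\operatorname{dist}(A,A_j)\qquad(A\in\mathcal R).$$
By (8), each $A_j$ is interior to $\mathcal R$. By the choice of $b$, the maximum defining $\Phi(A_j)$ is attained at a unique $\xi_j$.

Let $\|S\|\le1$ and $A^\tau=A_j^{1/2}e^{\tau S}A_j^{1/2}$, and let $\xi^\tau$ be a maximizer for $A^\tau$. Uniqueness implies that $\xi^\tau\to\xi_j$ as $\tau\downarrow0$. Hence
$$-\frac\tau j\le\Phi(A^\tau)-\Phi(A_j)\le E(A^\tau,\xi^\tau)-E(A_j,\xi^\tau)=\tau\,\partial_SE(A_j,\xi_j)+o(\tau).$$
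By (3), $Q_{A_j}(\beta_{\xi_j})\le1/j$. Since $\Lambda$ is now fixed, $\widehat{\mathcal D}(A_j)\le C\Lambda$ is bounded. Lemma 2.1 completes the proof. ∎

## 4. The complex of timelike chords

In this section $\Sigma=\overline{\mathbb D}$. Let $\mathcal W$ be the set of smooth functions $w$ on $\mathbb T$, viewed as vector fields, which vanish at the corners and satisfy $\|w\|_{C^2}\le1$.

### 4.1. Diffuse webs

Put $\theta(s,t)=\langle\gamma'(s),\gamma(s)-\gamma(t)\rangle$. By (1), the lightlike chords form a compact set.

**Lemma 4.1.** *Let $\mu$ be a non-zero finite measure on the lightlike chords, no two chords of whose support cross. If*
$$\int\big(w(s)\theta(s,t)+w(t)\theta(t,s)\big)\,d\mu=0\qquad\text{for all }w\in\mathcal W,\tag{9}$$
*then $\gamma$ has a lightlike web.*

*Proof.* Identity (9) says that a signed measure on $\mathbb T$ vanishes off the corners. It therefore holds for all bounded Borel $w$ vanishing at the corners. Let $\mathcal S$ be the support of $\mu$. We may assume that no single chord is a web.

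Suppose that $\{s,t\}\in\mathcal S$ is a limit of chords $\{s_n,t_n\}\in\mathcal S$ with $s_n\ne s$ and $t_n\ne t$. We may assume that $s_n\to s$ from one side. For large $n$, consider the chords of $\mathcal S$ with an endpoint strictly between $s$ and $s_n$. They have positive measure. By (1) and the non-crossing property, their other endpoints lie between $t$ and $t_n$.

If $s$ is not a corner, testing (9) with the characteristic function of the open arc between $s$ and $s_n$ forces $\theta(s,t)=0$. The same argument applies at $t$. So $\{s,t\}$ is a web, contrary to our assumption.

It follows that all chords of $\mathcal S$ near a given one share an endpoint with it. By compactness, some finite set $Z$, which we take to contain the corners, meets every chord of $\mathcal S$. Given two points of $Z$, at most two other points are joined to both, because chords do not cross. Add all such points to $Z$.

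Now each chord of $\mathcal S$ either has both ends in $Z$, or is of the form $\{z,t\}$ with $z\in Z$ and $t\notin Z$, where $t$ belongs to no other chord. Testing (9) off $Z$ shows that $\theta(t,z)=0$ for almost every chord of the second kind.

For each $z$, replace these chords by at most two of them which satisfy $\theta(t,z)=0$. Choose them and their weights so as to preserve the total mass and, if $z$ is not a corner, the integral of $\theta(z,t)$. Together with the chords of the first kind which have positive mass, they form a lightlike web. ∎

### 4.2. The gradient estimate

Let $\mathcal F$ be the Banach manifold of orientation-preserving $C^1$ diffeomorphisms of $\mathbb T$ which fix the corners. We regard $E,\mathcal D,Q$ as functions on $\mathcal A\times\mathcal F$, with boundary values $\gamma\circ f$. The functions $E$ and $\mathcal D$ are of class $C^1$. We push the measure $K_A$ and the widths forward by $f$, and denote the results by $K$ and $W$.

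Let $\partial_w$ be the derivative in the direction $\dot f=w\circ f$. Then
$$\partial_wE=2\int\big\langle\gamma(s)-\gamma(t),\ w(s)\gamma'(s)-w(t)\gamma'(t)\big\rangle\,dK .$$
The analogous Euclidean formula gives $|\partial_w\mathcal D|\le C\mathcal D$ for $w\in\mathcal W$, because $w\gamma'$ is Lipschitz and $\gamma$ is bi-Lipschitz.

**Lemma 4.2.** *We have $|E|\le Q+C$, where $C$ depends only on $\gamma$.*

*Proof.* Work in the circle model. Since $|\lambda_1\lambda_2|\le|X_x\wedge X_y|^2$,
$$|\lambda_1+\lambda_2|\le|\lambda_1-\lambda_2|+2|X_x\wedge X_y|.$$
So it suffices to bound the Euclidean area of $X$. Integrating the Poisson formula by parts gives
$$X(z)=X(0)+\int_{\mathbb T}\omega_\zeta(z)\,dX(\zeta),\qquad\omega_\zeta(z)=-\tfrac1\pi\arg(1-z\bar\zeta).$$
The level sets of $\omega_\zeta$ are straight segments issuing from $\zeta$. Hence, off one segment, $(\omega_\zeta,\omega_{\zeta'})$ maps $\mathbb D$ injectively into a unit square, and $\int|d\omega_\zeta\wedge d\omega_{\zeta'}|\le1$. The area is therefore at most half the square of the Euclidean length of $\gamma$. ∎

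**Proposition 4.3.** *Suppose that $\gamma$ is in general position and bounds no generalized maximal disk with $k=0$. Then there is $\varepsilon>0$ such that, on all of $\mathcal A\times\mathcal F$,*
$$Q+\sup_{w\in\mathcal W}|\partial_wE|\ge\varepsilon(1+\mathcal D).$$

*Proof.* Otherwise there is a sequence along which the left side is $o(1+\mathcal D_j)$. By Lemma 2.1, $\mathcal D_j\to\infty$. The probability measures
$$\nu_j=\mathcal D_j^{-1}\,|\gamma(s)-\gamma(t)|^2\,K_j$$
subconverge to a probability measure $\nu$ on the compact space of unordered pairs, diagonal included.

Let $\{s,t\}$ be a chord in the support of $\nu$, and let $I,I'$ be small arcs centered at $s,t$. By Lemma 2.2(i), for large $j$,
$$W_j:=W_j(I,I')\ge K_j(I,I')\ge c\,\mathcal D_j.\tag{10}$$
By Lemma 2.2(ii), no two chords of the support cross.

We next show that $d(s,t)=0$. Choose $I,I'$ so that $\gamma$ oscillates by at most $\eta$ on each. Represent the disk conformally as the rectangle $[0,W_j]\times[0,1]$, with the horizontal sides corresponding to $I$ and $I'$. The harmonic map
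$$X_j-\gamma(s)-y\,(\gamma(t)-\gamma(s))$$
is uniformly bounded, and has norm at most $\eta$ on the horizontal sides. Its gradient is therefore $O(\eta)$ on $[R,W_j-R]\times[\frac14,\frac34]$, where $R$ depends on $\eta$ but not on $j$.

On this region $g_{yy}-g_{xx}=d(s,t)+O(\eta)$. If $d(s,t)\ne0$ and $\eta$ is small, it follows that
$$Q_j\ge\tfrac14|d(s,t)|\,(W_j-2R).$$
With (10), this contradicts $Q_j=o(\mathcal D_j)$.

By (1), the function $\min\big(\kappa,\ d(s,t)/|\gamma(s)-\gamma(t)|^2\big)$ extends continuously to the diagonal, with value $\kappa$. It vanishes on the rest of the support of $\nu$. Lemma 4.2 now gives
$$0=\lim E_j/\mathcal D_j\ge\kappa\,\nu(\text{diagonal}).$$
So $\nu$ is carried by lightlike chords.

Finally, $\partial_wE/\mathcal D_j$ is the integral against $\nu_j$ of a fixed bounded function which is continuous off the diagonal. Passing to the limit, we see that $\mu=|\gamma(s)-\gamma(t)|^{-2}\nu$ satisfies (9). By Lemma 4.1, this contradicts general position. ∎

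### 4.3. Proof of Theorem 2

Assume that $\gamma$ is in general position and bounds no generalized maximal disk with $k=0$. Let $\mathcal K_0\subset\mathcal K(\gamma)$ be a finite subcomplex, possibly empty. We show that the inclusion of $\mathcal K_0$ extends continuously to the cone over $\mathcal K_0$. Then $\mathcal K(\gamma)$ is non-empty and has trivial homotopy groups, so it is contractible by Whitehead's theorem.

*The flow.* Put
$$E_\eta=E+\eta\mathcal D=\int d_\eta\,dK,\qquad d_\eta(s,t)=d(s,t)+\eta|\gamma(s)-\gamma(t)|^2.$$
Fix $\eta>0$ so small that $d_\eta<0$ on the vertices of $\mathcal K_0$. By Proposition 4.3 and (3), we may also require that at every point some pair $(S,w)$, with $\|S\|\le1$ and $w\in\mathcal W$, satisfies
$$(\partial_S+\partial_w)E_\eta<-\varepsilon/2 .$$
The same pair works in a neighbourhood of that point. A locally Lipschitz partition of unity gives a locally Lipschitz choice of $(S,w)$ with this property everywhere.

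Consider the flow
$$\dot A=A^{1/2}SA^{1/2},\qquad\dot f=w\circ f.$$
The structure $A$ moves at speed at most one, and $\log f'$ changes at rate at most one in the supremum norm. So a trajectory defined on a bounded time interval converges in $\mathcal A\times\mathcal F$, and the flow exists for all positive time. It decreases $E_\eta$ at rate at least $\varepsilon/2$.

*From low energy to chords.* By (1), the closure of $\{d_\eta<0\}$ is a compact set of timelike chords. Divide $\mathbb T$ into closed arcs $I_1,\dots,I_N$ with marked interior points $s_i$, among which are all the endpoints of the chords of $\mathcal K_0$. Take the arcs so short that, whenever $d_\eta$ is negative somewhere on $I_i\times I_j$, the two arcs are disjoint and $\{s_i,s_j\}$ is timelike.

To each timelike chord $\{s_i,s_j\}$ with $I_i\cap I_j=\emptyset$, assign the weight
$$\max\big(W(I_i,I_j)-4,\ 0\big).$$
The weights are continuous on $\mathcal A\times\mathcal F$, because the modulus of a quadrilateral depends continuously on the conformal structure and on the vertices. By Lemma 2.2(ii), two chords of positive weight do not cross. By Lemma 2.2(i), if all the weights vanish, then
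$$E_\eta\ge-M,\qquad M:=4N^2\max|d_\eta|.$$
Normalizing the weights to have sum one therefore defines a continuous map
$$\pi:\{E_\eta<-M\}\longrightarrow\mathcal K(\gamma).$$

*From chords to low energy.* For each vertex $e=\{s_i,s_j\}$ of $\mathcal K_0$, choose a thin, almost straight strip. Take its ends in $I_i$ and $I_j$, so close to $s_i$ and $s_j$ that $d_\eta\le-c<0$ between them. We can arrange that non-crossing chords receive disjoint strips: at a common endpoint, attach the strips in the order opposite to that of their other endpoints.

Write the points of $\mathcal K_0$ in barycentric coordinates $\lambda=(\lambda_e)$. Identify the cone over $\mathcal K_0$ with the set consisting of $0$ and the points $r\lambda$, $0\le r\le1$. The formula
$$\iota(\lambda)=(A(\Lambda\lambda),\mathrm{id})$$
defines a continuous map on this cone. By Lemma 2.3, $E_\eta\circ\iota\le-c\Lambda+O(1)<-M$ on $\mathcal K_0$ when $\Lambda$ is large.

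Take $\Lambda$ also larger than four times the number of vertices of $\mathcal K_0$. For $\lambda\in\mathcal K_0$, let $\lambda'$ be the normalization of $\big(\max(\Lambda\lambda_e-4,0)\big)_e$. The support of $\lambda'$ is contained in that of $\lambda$. By the width estimate of Lemma 2.3, it is also contained in that of $\pi\iota(\lambda)$. The linear homotopies from $\lambda$ to $\lambda'$ and from $\lambda'$ to $\pi\iota(\lambda)$ show that $\pi\circ\iota|_{\mathcal K_0}$ is homotopic to the inclusion.

*Conclusion.* The cone is compact, so in finite time the flow carries its image under $\iota$ into $\{E_\eta<-M\}$. The image of $\mathcal K_0$ stays in this set throughout. Composing with $\pi$, we obtain a map of the cone into $\mathcal K(\gamma)$ whose restriction to $\mathcal K_0$ is homotopic to the inclusion. The homotopy extension property gives the required extension. ∎

## 5. General position and examples

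For $\gamma=(Y,h)$, with $Y$ the horizontal part, write $\gamma_\alpha=(Y,\alpha h)$.

**Proposition 5.1.** *For almost every $\alpha\in(0,1)$, the curve $\gamma_\alpha$ is in general position. For a fixed set of corner parameters, general position is an open condition in the piecewise $C^1$ topology.*

*Proof.* Fix the combinatorial type of a web, including the corner or smooth arc on which each endpoint lies. There are countably many types. Consider
$$\frac{\sum m_{st}|Y(s)-Y(t)|^2}{\sum m_{st}(h(s)-h(t))^2}$$
as a smooth function of the weights and of the endpoints which are not corners. A lightlike web of $\gamma_\alpha$ is a critical point of this function, with critical value $\alpha^2$. Sard's theorem gives the first assertion.

Suppose that curves converging to $\gamma$ have webs. Normalize the webs to probability measures. Since (1) holds uniformly, they subconverge to a measure satisfying the hypotheses of Lemma 4.1 for $\gamma$. This gives the second assertion. ∎

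*Proof of Corollary 3.* Fix small disjoint arcs around the preimages of the double points. For small $\alpha$, the curve $\gamma_\alpha$ is spacelike, and each of its timelike or lightlike chords joins the two arcs belonging to some double point $\{s_*,t_*\}$.

By transversality, the function $d$ of $\gamma_\alpha$ is strictly convex on the product of these two arcs. It is negative at $(s_*,t_*)$. So at every lightlike chord in this product,
$$(s-s_*)\,\partial_sd+(t-t_*)\,\partial_td>0.$$
Summing with the weights of a web would contradict its equilibrium conditions. Hence $\gamma_\alpha$ is in general position.

Sending each timelike chord to the corresponding chord $\{s_*,t_*\}$ is a simplicial retraction of $\mathcal K(\gamma_\alpha)$ onto the independence complex. A retract of a contractible space is contractible. So $\mathcal K(\gamma_\alpha)$ is not contractible, and Theorem 2 applies. ∎

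In the standard diagram of the $(2,2n+1)$ torus knot, all the chords cross, and the independence complex consists of $2n+1$ points. The pentagram is the case $n=2$. For the figure-eight knot, the complex consists of two disjoint segments. The smooth torus knot diagrams have rotation index two, so the corresponding curves bound no immersed spacelike disk.

We end with an elementary obstruction, based on Radó's classical argument. It shows that the singularities in Theorem 1 and the topological hypothesis in Theorem 2 cannot simply be omitted.

**Proposition 5.2.** *For small $\alpha>0$, the spacelike quadrilateral $P$ with successive vertices*
$$(0,0,0),\qquad(2,2,0),\qquad(3,0,0),\qquad(0,1,\alpha)$$
*bounds no generalized maximal disk with $k=0$.*

*Proof.* Let $X$ be such a disk. Since $P$ is not planar, projection along the line through the midpoints of its diagonals maps it homeomorphically onto a parallelogram. By the Radó–Kneser–Choquet theorem [Du], which allows weakly monotone boundary values, the corresponding projection of $X$ is a diffeomorphism of $\mathbb D$. So $X$ is an immersion, and being conformal it is spacelike.

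Its vertical projection therefore has a Jacobian of constant sign. But the vertical projection of $P$ is a bow-tie, with winding numbers $+1$ and $-1$ about its two lobes. This is a contradiction. ∎

The curve $P$ is in general position, by the proof of Corollary 3. Any two of its edges span a spacelike plane and any three are independent, so it is also generic in the sense of [De]. The difficulty in [De] appears in the computation of the edge lengths. Along an edge, in a suitable frame, the velocity of the boundary parametrization is $H^2-G^2$, where $(G,H)$ are the spinor Weierstrass data. Where this function changes sign, the parametrization turns back. The integral of its absolute value is then not the distance between the two vertices.
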